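\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Cover's $2P$ Conjecture Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cover conjectured that on a Gaussian channel feedback is never worth more
than doubling the power. Kim disproved this by combining the water-filling
theorem with the analysis of the Schalkwijk--Kailath scheme for
moving-average noise. We prove Kim's theorem, with the same channel and the
same rate, in about a page and without either ingredient. The transmitter
passes the past noise through a fixed filter, and the receiver evaluates the
generating function of the output at a point where the noise cancels.
A separate short argument shows that no constant can replace the $2$ in the
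conjecture, and determines by how much the conjecture can fail.
\end{abstract}

\section{Introduction}

Consider the channel $Y_i=X_i+Z_i$, $i=0,1,\dots$, where $(Z_i)$ is a centered
stationary Gaussian process. A code of length $n$ and rate $R$ carries a
message $W$ that is uniform on $\{1,\dots,M\}$, $M=\lceil 2^{nR}\rceil$, and
independent of the noise. Without feedback, $X_i$ is a function of $W$. With
feedback, it is a function of $W,Y_0,\dots,Y_{i-1}$. The capacities $C(P)$ and
$C_{\rm FB}(P)$ are the suprema of the rates at which the error probability
can tend to $0$ subject to $\sum_{i<n}\E X_i^2\le nP$. Logarithms are to
base $2$, $h$ is differential entropy, $Y^n=(Y_0,\dots,Y_{n-1})$, and $\int$
denotes the average over the unit circle $|t|=1$.

Cover \cite{Cover} conjectured that $C_{\rm FB}(P)\le C(2P)$. To state Kim's
counterexample, put
\[
p(x)=\frac{(1-x^2)(1-x)^2}{x^2}.
\]
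This function decreases strictly from $\infty$ to $0$ on $(0,1)$. Let
$x_0(P)\in(0,1)$ be the solution of $p(x)=P$.

\begin{theorem}[Kim \cite{Kim}]\label{main}
Let $Z_i=U_i+U_{i-1}$, where $U_{-1},U_0,U_1,\dots$ are independent $N(0,1)$,
so that the noise spectrum is $|1+e^{i\theta}|^2$. Then $C(2)=1$, and
$C_{\rm FB}(P)\ge-\log x_0(P)$ for every $P>0$. In particular, since
$p(1/2)=3/4<1$,
\[
C_{\rm FB}(1)\ge-\log x_0(1)>1=C(2).
\]
\end{theorem}

\paragraph{Previous proofs.}
Kim's note quotes both capacity statements. It takes $C(2)$ from the
water-filling theorem for stationary noise, and the feedback rate from Yang,
Kav\v{c}i\'c and Tatikonda \cite{YKT} and from \cite{KimMA}. The shortest
derivation of that rate known to me is in \cite[Section 3]{KimVar}. There the
transmitter sends rescaled errors of the receiver's optimal estimate of the
message. These errors are controlled by whitening the output and finding the
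asymptotic error of a linear estimator. The rate can also be obtained from
general theory: variational formulas \cite{Kim10,SXH}, or Kalman filtering
and Riccati equations \cite{FS}.

\paragraph{What is new.}
Section 2 proves Theorem~\ref{main} directly from the definition of capacity.
The analysis of the feedback code reduces to one identity between power
series, equation \eqref{identity}. There is no optimal estimator, whitening
of the output, or recursion to analyze. Water-filling, with the Toeplitz
eigenvalue asymptotics behind it, is also absent. The refutation uses only
Markov's inequality, Parseval's identity, Fano's inequality and basic
properties of entropy. Section 3, which is not needed for
Theorem~\ref{main}, gives a second disproof with a stronger conclusion.

\paragraph{Credit.}
Sending the message as a single grid point is the idea of Schalkwijk and
Kailath \cite{SK}. The filter \eqref{filter} is the one Kim \cite{KimVar}
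found optimal for the noise $U_i+\rho U_{i-1}$, and the link between rates and
zeros of $1+B$ appears in \cite{Elia,Kim10}. The entropy bound \eqref{fano}
goes back to Shannon \cite{Shannon}. Everything we need about these ideas is
proved below.

\section{Proof of Theorem \ref{main}}

\subsection*{With feedback}

Let $0<R<-\log x_0(P)$. Choose $x$ with $x_0(P)<x<2^{-R}$. Then $p(x)<P$, so
we can choose $\rho\in(0,1)$ close enough to $1$ that
\[
Q:=\frac{(1-x^2)(1-\rho x)^2}{\rho x^2}<P .
\]
Define
\begin{equation}\label{filter}
B(t)=\sum_{k\ge1}b_kt^k=\frac{c\,t}{(1+xt)(1+\rho t)},
\qquad c=\frac{(1-x^2)(1-\rho x)}{x}.
\end{equation}
The constant $c$ is chosen so that $B(-x)=-1$. The poles lie outside the
closed unit disc, so $\sum|b_k|<\infty$.

\paragraph{The code.}
Through feedback the transmitter learns each past noise value
$Z_j=Y_j-X_j$. It sends
\[
X_0=W/M,\qquad X_i=\sum_{k=1}^{i}b_kZ_{i-k}\quad(i\ge1).
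\]
The receiver rounds $\sum_{i<n}(-x)^iY_i$ to the nearest multiple of $1/M$.

\paragraph{The error probability.}
Imagine that the transmitter continues forever, and write
$Y(t)=\sum_{i\ge0}Y_it^i$ and $Z(t)=\sum_{i\ge0}Z_it^i$. The definition of the
code says that
\begin{equation}\label{identity}
Y(t)=W/M+\bigl(1+B(t)\bigr)Z(t).
\end{equation}
Since $\sum|b_k|<\infty$, all $\E|Y_i|$ and $\E|Z_i|$ are bounded by a
constant $L$ independent of $i$ and $n$. So the series converge absolutely at
$t=-x$, almost surely, and \eqref{identity} gives $Y(-x)=W/M$. The receiver's
sum differs from this value only by the omitted tail. By Markov's inequality,
\[
\Pr(\text{error})
\le\Pr\Bigl(\Bigl|\sum_{i\ge n}(-x)^iY_i\Bigr|\ge\frac1{2M}\Bigr)
\le\frac{2ML\,x^n}{1-x},
\]
which tends to $0$ because $2^Rx<1$.

\paragraph{The power.}
Write $(1+t)B(t)=\sum_{k\ge1}f_kt^k$. Substituting $Z_j=U_j+U_{j-1}$ gives
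$X_i=b_iU_{-1}+\sum_{k=1}^if_kU_{i-k}$ for $i\ge1$. On the unit circle,
$|1+\rho t|^2=(1-\rho)^2+\rho|1+t|^2\ge\rho|1+t|^2$. Parseval's identity
therefore gives
\[
\sum_k f_k^2=\int|(1+t)B(t)|^2
\le\frac{c^2}{\rho}\int\frac1{|1+xt|^2}
=\frac{c^2}{\rho(1-x^2)}=Q .
\]
Hence $\sum_{i<n}\E X_i^2\le1+\sum_kb_k^2+nQ\le nP$ for large $n$. So $R$ is
achievable, and $C_{\rm FB}(P)\ge-\log x_0(P)$.

\subsection*{Without feedback}

Now the input is independent of the noise. So $I(W;Y^n)=h(Y^n)-h(Z^n)$, and
the average output power is at most $P+\E Z_0^2$. White Gaussian vectors
maximize entropy for a given power, so Fano's inequality gives
\begin{equation}\label{fano}
C(P)\le\tfrac12\log\bigl(2\pi e\,(P+\E Z_0^2)\bigr)
-\liminf_{n\to\infty}\tfrac1n h(Z^n).
\end{equation}
For our noise, $\E Z_0^2=2$ and
$h(Z^n)\ge h(Z^n\mid U_{-1})=h(U_0,\dots,U_{n-1})=\frac n2\log(2\pi e)$.
Thus $C(2)\le\frac12\log4=1$, and the conjecture is refuted.

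The reverse inequality $C(2)\ge1$ plays no part in the refutation, but it is
also quick. Use blocks of $k$ symbols separated by one idle slot. The noise
blocks are then independent and identically distributed. Their covariance
matrix is tridiagonal with entries $1,2,1$, and has determinant $k+1$. Take
the input $X_i=U_i'-U_{i-1}'$, where $U'$ is an independent copy of $U$. It has
power $2$ and makes the output white with variance $4$. Shannon's coding
theorem for memoryless channels says that the mutual information of any input
meeting the power constraint is achievable. Hence
$C(2)\ge\frac1{2(k+1)}\log\frac{4^k}{k+1}$, which tends to $1$. \qed

\begin{remark}
The function $p$ and the filter both come from the Cauchy--Schwarz inequality.
The cancellation condition $B(-x)=-1$ reads $\sum_{k\ge1}f_k(-x)^k=-(1-x)$.
This forces $\sum f_k^2\ge p(x)$, with equality when $(1+t)B(t)$ is
proportional to $t/(1+xt)$. That choice of $B$ has a pole at $t=-1$, and
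$\rho$ serves only to move the pole off the circle.
\end{remark}

\section{No constant can replace 2}

Chen and Yanagi \cite{CY} proved that for every $\alpha>0$,
\begin{equation}\label{cy}
C_{\rm FB}(P)\le C(\alpha P)+\tfrac12\log(1+1/\alpha).
\end{equation}
The case $\alpha=1$ is the half-bit bound of Cover and Pombra \cite{CP}.
Cover's conjecture says that the last term can be dropped when $\alpha=2$. In
fact it cannot be reduced for any $\alpha$. I know of no earlier proof of
this.

\begin{theorem}\label{sharp}
For all $\alpha,P>0$, the supremum of $C_{\rm FB}(P)-C(\alpha P)$, over
stationary Gaussian noises with spectral density bounded above and away from
zero, equals $\frac12\log(1+1/\alpha)$.
\end{theorem}

For $\alpha=2$ this is about $0.29$ bits, against about $0.09$ bits in
Theorem~\ref{main}.

The idea is as follows. A deep, narrow notch in the spectrum of unit white
noise makes the noise almost perfectly predictable. With feedback one can then
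send nearly $\sqrt P\,Z_i$, so amplitudes add and the output spectrum is about
$(1+\sqrt P)^2$. Without feedback only powers add, giving $1+\alpha P$. At
$P=1/\alpha^2$ the ratio of the two is $1+1/\alpha$.

The proof uses three classical facts.
\begin{enumerate}
\item[(i)] \emph{Runge's theorem} \cite[Chapter 13]{Rudin}. If
$A\subset\mathbb C$ is compact with connected complement, every function
analytic near $A$ is a uniform limit of polynomials on $A$.
\item[(ii)] \emph{Kolmogorov's formula} (see \cite{CT}). A stationary Gaussian
process with spectral density $S$ has entropy rate
$\frac12\int\log(2\pi eS)$.
\item[(iii)] \emph{The Cover--Pombra coding theorem} \cite{CP}. Let $V$ be a
Gaussian process independent of $Z$. If each $X_i$ is $V_i$ plus a linear
combination of $Z_0,\dots,Z_{i-1}$, and $\E X_i^2\le P$, then
$C_{\rm FB}(P)\ge\liminf\frac1n\bigl(h(Y^n)-h(Z^n)\bigr)$.
\end{enumerate}

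\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is \eqref{cy}. For the lower bound we may choose $P$ freely,
since scaling $P$ and the noise spectrum by the same factor changes neither
capacity.

Let $\delta=1/\alpha$ and $0<\varepsilon<1$, and let $A$ be the arc
$\{e^{i\theta}:|\theta|\le(1-\varepsilon)\pi\}$. Apply (i) to $\delta/t$ and
multiply by $t$. This gives a polynomial $B(t)=\sum_{k=1}^db_kt^k$ with
$|B-\delta|\le\varepsilon$ on $A$. Averaging $B(t)$ with
$\overline{B(\bar t)}$, we may take the $b_k$ real. Let the noise spectrum $S$
equal $1$ on $A$. Off $A$, let it equal a constant in $(0,1]$ so small that
$|B|^2S\le(\delta+\varepsilon)^2$ on the whole circle.

Let $V$ be white Gaussian noise of variance $\varepsilon$, independent of $Z$.
Put $X_i=V_i$ for $i<d$ and $X_i=V_i+\sum_{k=1}^db_kZ_{i-k}$ for $i\ge d$. Then
$\E X_i^2\le P:=\varepsilon+(\delta+\varepsilon)^2$. From time $d$ on, the
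output is stationary with spectral density $S_Y=\varepsilon+|1+B|^2S$. The
first $d$ outputs, conditioned on the later ones, have entropy at least the
constant $h(V^d)$, as one sees by conditioning also on $Z$. So (ii), (iii) and
\eqref{fano}, with $\E Z_0^2\le1$, give
\[
C_{\rm FB}(P)\ge\tfrac12\int\log S_Y-\tfrac12\int\log S,
\qquad
C(\alpha P)\le\tfrac12\log(1+\alpha P)-\tfrac12\int\log S .
\]
We have $S_Y\ge(1+\delta-\varepsilon)^2$ on $A$ and $S_Y\ge\varepsilon$ off
$A$. Subtracting,
\[
C_{\rm FB}(P)-C(\alpha P)\ge(1-\varepsilon)\log(1+\delta-\varepsilon)
+\tfrac\varepsilon2\log\varepsilon-\tfrac12\log(1+\alpha P).
\]
As $\varepsilon\to0$ we have $\alpha P\to\delta$, so the right side tends to
$\frac12\log(1+\delta)$.
\end{proof}

\end{document}
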